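\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\MMS}{\mathsf{MMS}}

\title{\bf Online Fair Division of Chores with Constant Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many earlier assignments must be revised to divide indivisible chores fairly online among $n$ agents with additive costs. Without revisions, no deterministic algorithm beats the trivial factor $n$ for the maximin share (MMS). Huang and Teh recently obtained the factor $2-1/n$ and proved it optimal under \emph{upgrade recourse}, where an agent's chore may only be replaced by one that costs her no more. Their algorithm, however, may move every earlier chore at a single arrival. We show that constantly many moves suffice. With just \emph{one} reassignment per arrival, a deterministic algorithm maintains $8$-MMS. For every $\eps\in(0,1]$, it is possible to maintain $(2-1/n+\eps)$-MMS with $O(\eps^{-8}\log(2/\eps))$ reassignments per arrival. Both bounds hold in the worst case, are independent of the number of agents, the number of chores and the costs, and respect upgrade recourse. In contrast, maintaining envy-freeness up to one chore (EF1) under upgrade recourse requires $\Omega(n)$ reassignments at some arrival.
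\end{abstract}

\section{Introduction}
A support team receives tickets throughout the day, and each ticket needs an owner at once. The effort that a ticket takes depends on who handles it, and nobody knows what will arrive next. The dispatcher may revise earlier decisions, but every handover interrupts someone. A rule that reshuffles the whole queue whenever a ticket arrives is of little use, however fair its outcome.

The standard benchmark for dividing such \emph{chores} is the maximin share (MMS)~\citep{budish2011,aziz2017}. The known online guarantees lie at two extremes. If assignments are final, no deterministic algorithm guarantees $(n-\eps)$-MMS for $n$ agents and any $\eps>0$~\citep{song2025}. At the other extreme, \citet{huang2026chores} allow unlimited reassignment, provided that each chore an agent loses is replaced by a distinct one that costs her no more. Under this \emph{upgrade recourse}, they show that the optimal factor is $2-1/n$. Their algorithm can move all $t-1$ earlier chores when the $t$th arrives, and they leave bounds on the number of reassignments to future work. This leads to our question: \emph{How much reassignment does it take to get from $n$ to $2-1/n$?}

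The answer is a constant amount. One reassignment per arrival already removes the dependence on $n$, and a larger constant brings the factor arbitrarily close to optimal.

The main difficulty is that agents measure costs on different scales, which can change at any time. The lower bound of \citet{song2025} exploits precisely such changes. We summarize the agents' unused budgets by a single number, their geometric mean, and measure each chore by the geometric mean of its costs. A chore that is small by this measure can be assigned permanently without exceeding any budget, and at any time only $O(n)$ chores fail to be small. What remains is to find temporary owners for these exceptions, and to take the chores back later by upgrades.

\subsection{Our Results}
All algorithms are deterministic and receive no information about future chores. Table~\ref{tab:results} compares the guarantees.

Section~\ref{sec:settle} develops the budget argument. In Section~\ref{sec:one}, we use it to maintain $8$-MMS with at most one reassignment per arrival (Theorem~\ref{thm:one}).

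Section~\ref{sec:main} contains our main result: $O(\eps^{-8}\log(2/\eps))$ reassignments per arrival suffice for $(2-1/n+\eps)$-MMS (Theorem~\ref{thm:main}). In other words, the best factor attainable with unlimited upgrades can be approached with a number of upgrades that does not grow with the instance. We prove a stronger, proportionality-type bound, which implies the MMS guarantee.

Section~\ref{sec:limits} shows that, for this stronger bound, the number of reassignments must be polynomial in $1/\eps$. The same argument shows that envy-freeness up to one chore (EF1), which the algorithm of \citet{huang2026chores} maintains, requires $\Omega(n)$ reassignments at some arrival (Theorem~\ref{thm:lower}). Constant upgrade recourse therefore has to give up EF1.

\begin{table}[t]
\centering
\caption{MMS factors of deterministic algorithms with upgrade recourse. Bold factors are optimal.}
\label{tab:results}
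\begin{tabular}{@{}lll@{}}
\toprule
Reassignments at each arrival & MMS factor & Result\\
\midrule
$0$ & $\boldsymbol n$ & \citet{song2025}\\
$1$ & $8$ & Theorem~\ref{thm:one}\\
$O(\eps^{-8}\log(2/\eps))$ & $2-1/n+\eps$ & Theorem~\ref{thm:main}\\
Unlimited & $\boldsymbol{2-1/n}$ & \citet{huang2026chores}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}
With irrevocable assignments, constant MMS factors for chores are known when the algorithm is told each agent's total cost~\citep{zhou2023} or share~\citep{chen2026}, or when each agent has few distinct costs~\citep{song2025}. For goods, \citet{he2019} bound the total number of adjustments needed to maintain EF1, and \citet{amanatidis2026} let items wait unassigned in a buffer. Upgrade recourse and the \emph{insertion} procedure, which passes an arriving item along a sequence of slots, are due to \citet{huang2026goods}. Our main algorithm runs an approximate, truncated version of insertion on the most recent slots.

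In load balancing, recourse is usually amortized or measured by job size~\citep{sanders2009,gupta2014}. For unrelated machines, \citet{krishnaswamy2023} obtain a $(2+\eps)$-competitive makespan with logarithmic amortized recourse. These algorithms do not restrict their moves to upgrades. A counterpart of our first theorem in network design is the result of \citet{gu2013} that one swap per arrival maintains a constant-competitive Steiner tree.

Some of our ingredients have precedents. The idea that $n$ running sums can be controlled by holding back $O(n)$ items goes back to \citet{barany1981}. Greedy steps on a product of agents' quantities are familiar from online Nash welfare~\citep{banerjee2022}. The debts in Section~\ref{sec:one} resemble the pressures of \citet{song2025}, although one debt here covers all of an agent's cost levels.

\section{Model and Bounded Recourse}
There are $n\ge2$ agents, and chores $d_1,d_2,\dots$ arrive one at a time. Agent $i$ has a nonnegative additive cost function $c_i$, and every agent's cost for a chore becomes known on its arrival. After each arrival, the algorithm outputs a partition $(A_1,\dots,A_n)$ of the set $D$ of chores seen so far. All guarantees must hold after every arrival. We add a time superscript only when it is needed.

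\subsection{Fairness}
Agent $i$'s maximin share $\MMS_i$ is the minimum, over partitions of $D$ into $n$ bundles, of her cost for the most costly bundle. An allocation is \emph{$\alpha$-MMS} if $c_i(A_i)\le\alpha\MMS_i$ for all $i$. It is \emph{EF1} if, for all $i,j$ with $A_i\neq\varnothing$, some $d\in A_i$ satisfies $c_i(A_i\setminus\{d\})\le c_i(A_j)$. Write
\[
M_i=\max_{d\in D}c_i(d)\qquad\text{and}\qquad \mu_i=\max\{c_i(D)/n,\;M_i\}.
\]
Then $\mu_i\le\MMS_i$, and $\mu_i$ never decreases over time. For $X\subseteq D$, we will use the identity
\begin{equation}\label{eq:layers}
c_i(X)=\int_0^\infty\bigl|\{d\in X:c_i(d)\ge v\}\bigr|\,dv .
\end{equation}

\subsection{Recourse}
\begin{definition}[\citealp{huang2026chores}]
An algorithm has \emph{upgrade recourse} if, for every time $t$ and agent $i$, some injection $\phi_i:A_i^{(t-1)}\to A_i^{(t)}$ satisfies $c_i(\phi_i(d))\le c_i(d)$ for all $d\in A_i^{(t-1)}$.
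\end{definition}
A \emph{reassignment} at time $t$ is an earlier chore whose owner differs between times $t-1$ and $t$.

In both of our algorithms, each chore is either \emph{settled}, in which case it never moves again, or held in a \emph{slot}. A slot has a fixed owner and always holds exactly one chore. That chore is only ever replaced by one that the owner finds no more costly. Upgrade recourse is then automatic: map each settled chore to itself, and each chore in a slot to the chore in the same slot after the update.

\section{Settling Chores by Their Geometric Mean}
\label{sec:settle}
Each agent $i$ has a \emph{balance} $s_i\ge0$, initially zero. We define the \emph{reserve} $S$ and the \emph{size} $\gamma(d)$ of a chore $d$ by
\[
S=\Bigl(\prod_{i=1}^n s_i\Bigr)^{1/n}\qquad\text{and}\qquad\gamma(d)=\Bigl(\prod_{i=1}^n c_i(d)\Bigr)^{1/n}.
\]
Balances change through two operations.
\begin{itemize}
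\item To \emph{credit $d$ at rate $a$}, add $a\,c_i(d)/n$ to every balance $s_i$.
\item To \emph{settle $f$}, give it permanently to an agent $j$ and subtract $c_j(f)$ from $s_j$. If $\gamma(f)=0$, choose $j$ with $c_j(f)=0$. Otherwise, choose $j$ minimizing $c_j(f)/s_j$.
\end{itemize}
As long as balances remain nonnegative, an agent's settled chores cost her at most the total credit she has received. The next lemma lets us treat the $n$ balances as a single account.

\begin{lemma}\label{lem:settle}
Crediting $d$ at rate $a$ raises $S$ by at least $a\gamma(d)/n$. If $\gamma(f)\le xS$ for some $x\in(0,1)$, then settling $f$ keeps all balances nonnegative and lowers $S$ by at most $\gamma(f)/((1-x)n)$.
\end{lemma}
\begin{proof}
The first claim is the superadditivity of the geometric mean. The second is immediate if $\gamma(f)=0$. Otherwise $S>0$, so all balances are positive. A minimum is at most the geometric mean, so the chosen ratio $\rho=c_j(f)/s_j$ satisfies $\rho\le\gamma(f)/S\le x$. Hence $s_j$ stays positive, and the new reserve is
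\[
S(1-\rho)^{1/n}\ge S\Bigl(1+\frac{\ln(1-\rho)}n\Bigr)\ge S-\frac{S\rho}{(1-\rho)n}\ge S-\frac{\gamma(f)}{(1-x)n}.\qedhere
\]
\end{proof}

\section{One Reassignment per Arrival}
\label{sec:one}
\begin{theorem}\label{thm:one}
There is an algorithm with upgrade recourse that makes at most one reassignment per arrival and maintains $c_i(A_i)\le5c_i(D)/n+3M_i$ for every agent $i$. In particular, it maintains $8$-MMS.
\end{theorem}
An agent can hand a chore over for settlement only if she gets a replacement that is no more costly. Algorithm~\ref{alg:one} uses the arrival as this replacement whenever it can. When it cannot, the arrival costs each agent more than every chore that she could have handed over, and this justifies her keeping those chores. A \emph{debt} $u_i$, initially zero, records how many of her chores are not yet justified in this way.

\begin{algorithm}[ht]
\caption{Update with one reassignment, on arrival of $d$}
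\label{alg:one}
\begin{algorithmic}[1]
\State Credit $d$ at rate $2$. Then call a chore $f$ in a slot \emph{locked} if $\gamma(f)>S/2$.
\If{a slot of some agent $i$ holds an unlocked chore $f$ with $c_i(f)\ge c_i(d)$}
\State Put $d$ in this slot and settle $f$.
\Else
\State For each $i$, let $w_i$ be her number of locked chores, and set $u_i\gets\max\{u_i-3/n,\ \min\{u_i,w_i\}\}$.\label{line:drain}
\State Choose $j$ with the smallest debt, give her a new slot holding $d$, and set $u_j\gets u_j+1$.\label{line:take}
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proof}
Only $f$ can be reassigned, so it remains to bound the costs.

\paragraph{Few chores are locked.}
By Lemma~\ref{lem:settle} with $x=1/2$, every settlement is valid, and $S\ge(2/n)\sum_f\gamma(f)$ holds after each credit and each settlement, where $f$ ranges over the unsettled chores. If $w\ge1$ chores are locked, then $S>0$ and $S>(2/n)\,w\,S/2$. Thus at most $n-1$ chores are locked.

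\paragraph{Debts remain small.}
We show by induction that $u_i\le3$ for all $i$ and that $U:=\sum_iu_i\le2n-1$. Line~\ref{line:drain} lowers $u_i$ by $\min\{3/n,\max\{u_i-w_i,0\}\}$, which is at least $(u_i-w_i)/n$ because $u_i\le3$. After this line, the total debt is therefore at most
\[
U-\frac{U-(n-1)}n=\Bigl(1-\frac1n\Bigr)(U+1)\le2n-2 .
\]
The smallest debt is then below $2$, so line~\ref{line:take} preserves both bounds.

\paragraph{Debts bound the unsettled chores.}
Fix $i$ and $v>0$. Let $N(v)$ count the chores in $D$ that cost agent $i$ at least $v$, and let $H(v)$ count those in her slots. We claim that
\begin{equation}\label{eq:debt}
H(v)\le\frac3nN(v)+u_i
\end{equation}
after every update. Replacing $f$ by $d$ cannot increase $H(v)$, so consider an update that reaches line~\ref{line:drain}. If $c_i(d)\ge v$, then $N(v)$ increases by one, and~\eqref{eq:debt} holds with $u_i-3/n$ in place of $u_i$. If $c_i(d)<v$, then every chore counted by $H(v)$ is locked, since otherwise $d$ could have replaced it. In this case $H(v)\le w_i$, and~\eqref{eq:debt} holds with $\min\{u_i,w_i\}$ in place of $u_i$. So line~\ref{line:drain} preserves~\eqref{eq:debt}. Line~\ref{line:take} adds one to the recipient's debt and at most one to her count.

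Integrating~\eqref{eq:debt} over $v\in(0,M_i]$ and using~\eqref{eq:layers}, the chores in agent $i$'s slots cost her at most $3c_i(D)/n+3M_i$. Her settled chores cost her at most $2c_i(D)/n$.
\end{proof}

\section{The Optimal Factor with Constant Recourse}
\label{sec:main}
\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, there is an algorithm with upgrade recourse that makes $O(\eps^{-8}\log(2/\eps))$ reassignments per arrival and maintains, for every agent $i$,
\begin{equation}\label{eq:main}
c_i(A_i)\le\frac{c_i(D)}n+\Bigl(1-\frac1n\Bigr)M_i+\eps\mu_i .
\end{equation}
In particular, it maintains $(2-1/n+\eps)$-MMS.
\end{theorem}
No deterministic algorithm with upgrade recourse has a factor below $2-1/n$, however many chores it reassigns~\citep[Theorem~4.1]{huang2026chores}. The factor in Theorem~\ref{thm:main} is thus optimal up to $\eps$.

Algorithm~\ref{alg:one} loses in two ways. First, it counts each arrival both toward the balances and toward the slots. We now settle small arrivals at once and give large ones only a little credit. Second, it lets an agent hold several chores of cost close to $M_i$ beyond her share. We now apply insertion to a window of recent slots, so that a chore can leave the window only if its owner finds it cheap.

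\subsection{The Algorithm}
Set $\eta=\eps/15$ and
\[
Q=\Bigl\lceil\frac2{\eta^5}\Bigr\rceil,\quad
W=\Bigl\lceil\frac{Q+2}\eta\Bigr\rceil,\quad
\delta=\frac\eta W,\quad
J=\Bigl\lceil\log_{1+\eta}\frac1\delta\Bigr\rceil,\quad
k=\Bigl\lceil\frac{2WJ}\eta\Bigr\rceil,\quad L=Wn .
\]
Thus $k=O(\eps^{-8}\log(2/\eps))$. The \emph{window} consists of the $L$ newest slots, or all slots if there are fewer. Older slots are \emph{retired}. A window slot with owner $i$ and chore $o$ \emph{wants} a chore $b$ if
\[
c_i(o)>\max\{(1+\eta)c_i(b),\ \delta\mu_i\},
\]
where $\mu_i$ includes the current arrival.

Algorithm~\ref{alg:main} gives the update. An update that creates a slot is a \emph{round}, and the owner of the new slot takes a \emph{turn}. An agent is \emph{active} in a round if, at its start, her retired slots hold fewer than $Q$ locked chores. Her \emph{clock} counts the rounds after her last turn, including the current round, in which she was active. Her clock is infinite until her first turn.

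\begin{algorithm}[ht]
\caption{Update with at most $k$ reassignments, on arrival of $d$}
\label{alg:main}
\begin{algorithmic}[1]
\State Let $S_0$ be the current reserve. Call a chore $f$ \emph{locked} if $\gamma(f)>\eta^2S_0/2$.
\If{$\gamma(d)\le\eta S_0$} \Comment{$d$ is \emph{small}}
\State Credit $d$ at rate $1/(1-\eta)$ and settle $d$.
\Else \Comment{$d$ is \emph{large}}
\State Credit $d$ at rate $2\eta$.
\If{a retired slot of some agent $i$ holds an unlocked chore $f$ with $c_i(f)\ge c_i(d)$}\label{line:exchange}
\State Put $d$ in this slot and settle $f$.
\Else \Comment{a round}
\State Let $j$ be an active agent with the largest clock, and set $b\gets d$.
\While{fewer than $k$ swaps have been made in this round and some window slot wants $b$}
\State Swap $b$ with the chore in the oldest such slot.
\EndWhile
\State Create a slot with owner $j$ and chore $b$. \emph{Mark} this slot if $k$ swaps were made.
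\State If the window now has $L+1$ slots, retire the oldest.
\EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

Each update removes at most $k$ chores from slots, and every replacement is weakly less costly for the slot's owner. The algorithm therefore has upgrade recourse and makes at most $k$ reassignments per arrival. Note that slots hold only large chores.

\subsection{Turns Are Far Apart}
\begin{lemma}\label{lem:active}
Every settlement keeps the balances nonnegative. In every round, fewer than $\eta^2n$ agents are inactive.
\end{lemma}
\begin{proof}
For a small arrival, Lemma~\ref{lem:settle} with $x=\eta$ shows that the settlement is valid and that the credit covers the resulting loss in $S$. A large arrival $d$ first raises $S$ by at least $2\eta\gamma(d)/n$. If an unlocked chore $f$ is then settled, Lemma~\ref{lem:settle} applies with $x=1/2$, and the loss is at most $2\gamma(f)/n\le\eta^2S_0/n<\eta\gamma(d)/n$. Hence, at the start of every update,
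\[
S_0\ge\frac\eta n\sum_{f\text{ large}}\gamma(f),
\]
where the sum is over earlier arrivals. If $w\ge1$ of these are locked, then $S_0>0$ and $S_0>(\eta/n)\,w\,\eta^2S_0/2$, so $w<2n/\eta^3$. Each inactive agent holds at least $Q\ge2/\eta^5$ of them, which proves the claim.
\end{proof}

Let $r=\lfloor\eta n\rfloor$ and $n'=n-3r$, so that $(1-3\eta)n\le n'\le n$.

\begin{lemma}\label{lem:clock}
The agent chosen in any round has clock at least $n'$. In particular, two slots of the same agent are at least $n'$ positions apart in order of creation.
\end{lemma}
\begin{proof}
Let $\ell=n-2r$, and consider the last $\ell$ rounds including the current one, or all rounds if there are fewer. We exclude three groups of agents.
\begin{itemize}
\item At most $\ell-1$ agents took a turn in one of these rounds before the current one.
\item At most $r$ agents are inactive in the current round, by Lemma~\ref{lem:active}.
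\item At most $r$ agents were inactive in more than $r$ of these rounds. Indeed, by Lemma~\ref{lem:active}, their number is below $\ell\eta^2n/(r+1)<\eta n$.
\end{itemize}
Since $\ell-1+2r<n$, some agent belongs to none of the groups, and she is active. Either she has never taken a turn, or her last turn preceded all $\ell$ rounds. In both cases, her clock is at least $\ell-r=n'$.
\end{proof}

\subsection{The Window}
Stopping after $k$ swaps may leave a chore in the new slot even though an older slot wants it. We show that this is rare, because each slot can improve only a few times.

\begin{lemma}\label{lem:order}
At most $\eta n$ of the $L$ newest slots are marked. Moreover, no window slot wants the chore in a newer unmarked slot. This also holds for a slot at the moment it retires.
\end{lemma}
\begin{proof}
Consider a slot of agent $i$, and let $\bar\mu$ be the value of $\mu_i$ at its creation. Its first chore costs her at most $\bar\mu$. Each swap divides this cost by more than $1+\eta$, and a swap requires the cost to exceed $\delta\mu_i\ge\delta\bar\mu$. The slot therefore takes part in at most $J$ swaps while in the window. The last $L$ rounds involve only the $2L$ newest slots, so they contain at most $2LJ$ swaps. At most $2LJ/k\le\eta n$ of these rounds can mark a slot.

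When an unmarked slot receives a chore, either it is the oldest slot that wants this chore, or it has just been created and no window slot wants the chore. In both cases, no older window slot wants it. This remains true later, because the cost of the older slot's chore can only decrease and $\mu_i$ can only increase.
\end{proof}

Fix an agent $i$. Let $B\subseteq D$ be the set of large arrivals, and define
\[
N(v)=\bigl|\{d\in B:(1+\eta)c_i(d)\ge v\}\bigr| .
\]
Let $H(v)$ be the number of her slots whose chore costs her at least $v$, and let $H_{\rm win}(v)$ count those in the window.

\begin{lemma}\label{lem:window}
After every update, the following hold.
\begin{enumerate}
\item[(a)] If $v>\delta\mu_i$, then $H_{\rm win}(v)\le(N(v)+n'-1+\eta n)/n'$.
\item[(b)] Every chore in a retired slot of agent $i$ costs her at most $2\mu_i/W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose that $h=H_{\rm win}(v)\ge1$, and consider the oldest of these $h$ slots. By Lemma~\ref{lem:clock}, at least $(h-1)n'$ slots are newer. By Lemma~\ref{lem:order}, all but at most $\eta n$ of them hold a chore $b$ that this slot does not want. Since $v>\delta\mu_i$, each such chore satisfies $(1+\eta)c_i(b)\ge v$. Counting the slot's own chore as well gives $N(v)\ge(h-1)n'+1-\eta n$.

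For (b), let $o$ be the chore in the slot when it retires. If $c_i(o)\le\delta\mu_i$, the bound holds at that moment. Otherwise, Lemma~\ref{lem:order} gives at least $L-\eta n$ chores that each cost her at least $c_i(o)/(1+\eta)$, so
\[
c_i(o)\le\frac{(1+\eta)c_i(D)}{(W-\eta)n}\le\frac{2\mu_i}W .
\]
Afterwards, the cost of the chore in this slot can only decrease, and $\mu_i$ can only increase.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:window} controls an agent's costly chores. Her cheap chores could still accumulate in retired slots over a long sequence of arrivals. The test in line~\ref{line:exchange} prevents this.

\begin{lemma}\label{lem:deep}
After every update and for every $v>0$,
\[
H(v)\le\frac{N(v)}{n'}+Q+2+\begin{cases}L/n'&\text{if }v\le\delta\mu_i,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Let $\tau$ be the time of the last round in which agent $i$ was active and the arrival cost her less than $v$. If there is no such round, let $\tau=0$. Let $N^-$ be the number of chores counted by $N(v)$ that arrived before time $\tau$, and let $N^+=N(v)-N^-$. We divide the slots counted by $H(v)$ into three groups. Any of these slots that existed before time $\tau$ already held a chore of cost at least $v$ then.

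\emph{Slots that retired before time $\tau$.} At time $\tau$, their chores cost her more than the arrival, and yet the test in line~\ref{line:exchange} failed. All these chores were therefore locked. Since she was active, there are at most $Q-1$ such slots.

\emph{Slots in the window just before time $\tau$.} By Lemma~\ref{lem:clock}, there are at most $L/n'+1$ of them. If $v>\delta\mu_i$, then $v$ also exceeded the earlier value of $\delta\mu_i$, and Lemma~\ref{lem:window}(a) bounds their number by $N^-/n'+2$.

\emph{Slots created at time $\tau$ or later.} Suppose that she takes $z$ turns in this period. By Lemma~\ref{lem:clock}, each of these turns after the first comes with its own $n'$ rounds, all later than $\tau$, in which she was active. By the choice of $\tau$, the arrival in each such round cost her at least $v$. Hence $z\le N^+/n'+1$.

Adding the three bounds proves the lemma.
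\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:layers}, the chores in agent $i$'s slots cost her $\int_0^{M_i}H(v)\,dv$, and $\int_0^\infty N(v)\,dv=(1+\eta)c_i(B)$. For $v>2\mu_i/W$, we have $v>\delta\mu_i$, and Lemma~\ref{lem:window}(b) gives $H(v)=H_{\rm win}(v)$. We use Lemma~\ref{lem:window}(a) for these levels and Lemma~\ref{lem:deep} for the others. Her cost for her slots is then at most
\[
\frac{(1+\eta)c_i(B)}{n'}+\frac{n'-1+\eta n}{n'}M_i+(Q+2)\frac{2\mu_i}W+\frac L{n'}\,\delta\mu_i .
\]
Since $\eta\le1/15$, we have $n/n'\le1/(1-3\eta)\le5/4$ and $(1+\eta)n/n'\le1+5\eta$. Also $n'\le n$, $(Q+2)/W\le\eta$, and $L\delta=\eta n$. The displayed quantity is therefore at most
\[
(1+5\eta)\frac{c_i(B)}n+\Bigl(1-\frac1n\Bigr)M_i+\Bigl(\frac54+2+\frac54\Bigr)\eta\mu_i .
\]
By Lemma~\ref{lem:active}, her settled chores cost her at most her total credit, which is
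\[
\frac{c_i(D\setminus B)}{(1-\eta)n}+\frac{2\eta\,c_i(B)}n .
\]
Adding the two bounds gives
\[
c_i(A_i)\le(1+7\eta)\frac{c_i(D)}n+\Bigl(1-\frac1n\Bigr)M_i+5\eta\mu_i .
\]
As $c_i(D)/n\le\mu_i$ and $12\eta\le\eps$, this implies~\eqref{eq:main}. The MMS guarantee follows from $\mu_i\le\MMS_i$.
\end{proof}
Neither algorithm computes maximin shares. Geometric means can be compared through their $n$th powers, so both run in polynomial time for rational costs and fixed rational $\eps$.

\section{Limits of Bounded Recourse}
\label{sec:limits}
We now show that the error term in~\eqref{eq:main} cannot be removed with constant upgrade recourse.

\begin{theorem}\label{thm:lower}
Let $0\le\eps\le1/(5n^2)$. Every deterministic algorithm with upgrade recourse that maintains~\eqref{eq:main} makes at least $(n-2)/5$ reassignments at some arrival of some instance. The same holds for every deterministic algorithm with upgrade recourse that maintains EF1.
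\end{theorem}
Taking $n=\lfloor(5\eps)^{-1/2}\rfloor$ shows that any bound for~\eqref{eq:main} that is independent of $n$ must be $\Omega(\eps^{-1/2})$. The construction first forces a round-robin assignment in which no agent has any slack, and then presents one chore of intermediate cost. Unless this chore's cost is spread over many agents, a further run of costly chores cannot be placed.

\begin{proof}
EF1 gives $c_i(A_j)\ge c_i(A_i)-M_i$ for all $j\ne i$. Summing over $j$ yields~\eqref{eq:main} with $\eps=0$, so it suffices to prove the first claim.

All agents will rank the chores in the same strict order. As in \citet{huang2026chores}, no earlier chore can then move when the arrival is the most costly chore so far. Indeed, the injections $\phi_i$ combine into one injection that maps no chore to a more costly one, and this must be the identity.

\paragraph{Forcing round robin.}
Until an agent receives her first chore, each arrival costs her a very large factor more than the previous one. We measure her costs in units of that first chore. If she receives it at time $j\le n$, we call her agent $j$ and set
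\[
c_j(d_t)=\Bigl\lceil\frac{t-j+1}n\Bigr\rceil\qquad\text{for }j\le t\le2n^2 .
\]
For $t<j$, the formula gives zero, which is correct up to an arbitrarily small error. We also add arbitrarily small perturbations to make the common ranking strict. We omit these errors below, since each use of~\eqref{eq:main} leaves a positive margin.

Suppose that the first deviation from round robin gives $d_t$ to an agent $j$ who has $a\ge1$ chores, the last of which arrived fewer than $n$ steps earlier. Her cost becomes $a(a+1)/2+a$, while $M_j=a$ and $c_j(D)/n\le\mu_j\le a(a+1)/2$. Then~\eqref{eq:main} requires $a/n\le\eps a(a+1)/2$, which is false for $a\le2n$. So the first $2n^2$ chores are assigned in round-robin order. At this point $M_j=2n$, and the \emph{excess} $c_j(A_j)-c_j(D)/n$ of agent $j$ equals $2(j-1)$.

\paragraph{An intermediate chore.}
Present a chore that costs everyone $n$, ranked just above $d_{n^2}$, which also costs everyone $n$. Suppose that the algorithm makes $K$ reassignments. Let $P$ be the set of agents whose bundles change, so that $|P|\le2K+1$, and let $x_j$ be agent $j$'s new excess. Each share $c_j(D)/n$ rises by one, and the costs of any chore to two agents differ by at most one. Therefore
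\begin{equation}\label{eq:excess}
x_j=2(j-1)-1\quad\text{for }j\notin P,\qquad\sum_{j\in P}x_j\ge\sum_{j\in P}2(j-1)+n-K-|P| .
\end{equation}

\paragraph{The last chores.}
Present $n$ more chores of common cost $2n$, each ranked above all earlier ones. Throughout, $\mu_j\le2n^2+3n+1\le4n^2$, so $\eps\mu_j\le0.8$. If agent $j$ receives $a$ of the first $q$ of these chores, then~\eqref{eq:main} gives
\[
x_j+2na-2q\le2n-2+0.9 .
\]
With $y_j=\lceil(x_j-0.9)/2\rceil$, this implies $a\le\lfloor(q-1+n-y_j)/n\rfloor$. The agents' values of $a$ sum to $q$. Now sum over $q=1,\dots,n$, using $\sum_{q=1}^n\lfloor(q-1+z)/n\rfloor=z$ for integers $z$. We obtain $n(n+1)/2\le\sum_j(n-y_j)$, that is, $\sum_jy_j\le\sum_j(j-1)$.

For $j\notin P$, we have $y_j=j-1$ by~\eqref{eq:excess}. Hence $\sum_{j\in P}y_j\le\sum_{j\in P}(j-1)$, and so $\sum_{j\in P}x_j\le\sum_{j\in P}2(j-1)+|P|$. Comparing with~\eqref{eq:excess} gives $n\le K+2|P|\le5K+2$.
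\end{proof}

\section{Conclusion}
We have shown that the impossibility of approximating MMS online for chores depends on assignments being completely final. One upgrade per arrival gives a constant factor, and constantly many approach the optimal factor under upgrade recourse. Unlike round-robin insertion, our algorithms use numerical costs and do not maintain EF1, and Theorem~\ref{thm:lower} shows that the second loss is unavoidable. That theorem concerns EF1 and the bound~\eqref{eq:main}, rather than the MMS factor itself. It remains open whether a constant number of reassignments can achieve exactly $2-1/n$, and what the best factor is with a single reassignment.

\begin{thebibliography}{99}\small
\bibitem[Amanatidis et~al.(2026)]{amanatidis2026} G.~Amanatidis, G.~Giaconi, E.~Markakis, and N.~Protopapas. Online fair division meets reordering buffers. arXiv:2607.01159, 2026.
\bibitem[Aziz et~al.(2017)]{aziz2017} H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh. Algorithms for max-min share fair allocation of indivisible chores. In \emph{AAAI}, 2017.
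\bibitem[Banerjee et~al.(2022)]{banerjee2022} S.~Banerjee, V.~Gkatzelis, A.~Gorokh, and B.~Jin. Online Nash social welfare maximization with predictions. In \emph{SODA}, 2022.
\bibitem[B\'ar\'any and Grinberg(1981)]{barany1981} I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra and its Applications}, 41, 1981.
\bibitem[Budish(2011)]{budish2011} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6), 2011.
\bibitem[Chen and Zhu(2026)]{chen2026} T.~Chen and H.~Zhu. Online fair division with maximin share information. arXiv:2612.05266, 2026.
\bibitem[Gu et~al.(2013)]{gu2013} A.~Gu, A.~Gupta, and A.~Kumar. The power of deferral: Maintaining a constant-competitive Steiner tree online. In \emph{STOC}, 2013.
\bibitem[Gupta et~al.(2014)]{gupta2014} A.~Gupta, A.~Kumar, and C.~Stein. Maintaining assignments online: Matching, scheduling, and flows. In \emph{SODA}, 2014.
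\bibitem[He et~al.(2019)]{he2019} J.~He, A.~D. Procaccia, A.~Psomas, and D.~Zeng. Achieving a fairer future by changing the past. In \emph{IJCAI}, 2019.
\bibitem[Huang and Teh(2026a)]{huang2026goods} Y.~Huang and N.~Teh. Online fair division with upgrade recourse. arXiv:2610.16943, 2026.
\bibitem[Huang and Teh(2026b)]{huang2026chores} Y.~Huang and N.~Teh. Online fair division of chores with upgrade recourse. arXiv:2611.00432, 2026.
\bibitem[Krishnaswamy et~al.(2023)]{krishnaswamy2023} R.~Krishnaswamy, S.~Li, and V.~Suriyanarayana. Online unrelated-machine load balancing and generalized flow with recourse. In \emph{STOC}, 2023.
\bibitem[Sanders et~al.(2009)]{sanders2009} P.~Sanders, N.~Sivadasan, and M.~Skutella. Online scheduling with bounded migration. \emph{Mathematics of Operations Research}, 34(2), 2009.
\bibitem[Song et~al.(2025)]{song2025} J.~Song, B.~Tao, W.~Wang, and Y.~Zhang. Online MMS allocation for chores. arXiv:2507.14039, 2025.
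\bibitem[Zhou et~al.(2023)]{zhou2023} S.~Zhou, R.~Bai, and X.~Wu. Multi-agent online scheduling: MMS allocations for indivisible items. In \emph{ICML}, 2023.
\end{thebibliography}
\end{document}
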